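\documentclass{amsart}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hom}{\mathrm{Hom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Polycyclic Homotopy Types]{Finiteness and Decidability for Polycyclic Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite complexes whose fundamental group is virtually polycyclic and whose
higher homotopy groups are finitely generated. We prove that only finitely many such homotopy
types have a given profinite completion, and that an algorithm decides whether two such complexes
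are homotopy equivalent. In particular, every finite nilpotent complex has finite Mislin genus.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{s:intro}

This paper concerns two classical problems about homotopy types: how many of them can have
the same profinite completion, and whether two of them can be told apart by an algorithm.
We solve both for a class of spaces which includes all finite nilpotent complexes.

All spaces will be connected and of the homotopy type of a CW complex. We call $X$
\emph{polycyclic} if $\pi_1X$ is virtually polycyclic and $\pi_iX$ is a finitely generated
abelian group for all $i\ge 2$. The second condition is equivalent to finite generation of each
homology group of the universal cover $\tilde X$. No condition is put on the action of $\pi_1X$.
Examples are the finite complexes with a nilpotent finite cover, the closed manifolds of
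non-negative Ricci curvature, and the bundles over compact solvmanifolds whose fiber is a simply
connected finite complex. Let $\hat X$ be Sullivan's profinite completion \cite{Sul}. The
\emph{genus} $\mathcal{G}(X)$ is the set of homotopy types of polycyclic spaces $Y$ with
$\hat Y\simeq \hat X$.

Two extreme cases are well understood. For simply connected finite complexes, Wilkerson
\cite{Wil} proved that the genus is finite. Nabutovsky and Weinberger \cite{NW} showed that
homotopy equivalence of such complexes is decidable, using work of Brown \cite{Br} and of
Grunewald and Segal \cite{GS}. For aspherical spaces one is dealing with groups. The genus is then
finite by the theorem of Grunewald, Pickel and Segal \cite{GPS}, and the isomorphism problem was solved by
Segal \cite{Seg90}. This leaves the case in which an infinite fundamental group interacts with
the higher homotopy groups.

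\begin{question}
\label{q:main}
Is the genus of a finite polycyclic complex finite? Is homotopy equivalence of finite polycyclic
complexes decidable?
\end{question}

The algorithmic study of homotopy types with a given fundamental group is proposed in \cite{NW},
where it is remarked that finite groups cause little difficulty, and where free abelian groups are
singled out for analysis. We will prove that both parts of Question \ref{q:main} have a positive answer.

\begin{thm}
\label{thm:genus}
Suppose $X$ is a polycyclic space which either
\begin{enumerate}
\item[(i)] has only finitely many non-zero homotopy groups, or
\item[(ii)] is a finite dimensional complex.
\end{enumerate}
Then $\mathcal{G}(X)$ is finite.
\end{thm}

\begin{thm}
\label{thm:decide}
There is an algorithm which, given two finite simplicial complexes that are polycyclic,
decides whether they are homotopy equivalent.
\end{thm}

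The profinite completion of a nilpotent space of finite type is the product of its $p$-completions.
Theorem \ref{thm:genus} therefore has the following consequence.

\begin{cor}
Let $X$ be a finite nilpotent complex. There are only finitely many homotopy types of nilpotent
spaces $Y$ of finite type with $Y^\wedge_p\simeq X^\wedge_p$ for all primes $p$.
In particular, the Mislin genus of $X$ is finite.
\end{cor}

To our knowledge, both theorems are new already for nilpotent complexes with infinite fundamental
group. Some hypothesis such as (i) or (ii) is needed, since the genus of $BS^3$ is uncountable
\cite{Rec}. We make no claim about complexes whose higher homotopy groups are not finitely generated.

One cannot simply fix $\pi_1X$ and then compare $k$-invariants, since an equivalence of completions
may act on $\widehat{\pi_1X}$ by an automorphism which does not come from $\pi_1X$.
The nilpotent quotients of the loop group, which are used in \cite{Wil}, also lose too much
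when $\pi_1X$ acts non-nilpotently. We will instead construct canonical virtually polycyclic quotients
of the loop group. An Artin--Rees argument shows that they converge to the homotopy type.
This lets us encode a Postnikov section of $X$, including its fundamental group, in a single
virtually polycyclic group with finitely many marked normal subgroups. The theorems of
\cite{GPS} and \cite{Seg90} can then be brought to bear on this group.

The paper is organized as follows. In \S\ref{s:prelim} we recall what we need about polycyclic
groups and simplicial groups, and we define the quotients. In \S\ref{ss:outline} we reduce
Theorems \ref{thm:genus} and \ref{thm:decide} to five propositions, which are proved in the rest of
\S\ref{s:models}. In \S\ref{s:ex} we give an example related to ideal class groups.

\section{Polycyclic groups and simplicial groups}
\label{s:prelim}

We write PF for polycyclic-by-finite, that is, virtually polycyclic. A module for a group is
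\emph{small} if it is finitely generated as an abelian group, and it is a \emph{lattice} if it is
also torsion-free. A hat denotes profinite completion, and $P_nX$ is the $n$-th Postnikov section of $X$.

\begin{rem}
\label{rem:PF}
Let $H$ be a PF group. The following facts are standard; see \cite{Seg83} and, for (ii),
\cite[\S 10.2]{Pas}.
\begin{enumerate}
\item[(i)] The group $H$ is residually finite, it has a classifying space of finite type, and it has finitely
many conjugacy classes of finite subgroups. Each infinite normal subgroup of $H$ contains an infinite
free abelian subgroup which is normal in $H$.
\item[(ii)] A ring generated by a Noetherian subring and a PF group of units normalizing this subring is
Noetherian. In particular, $\Z H$ is Noetherian.
\item[(iii)] Profinite completion is exact on PF groups. Every subgroup of finite index in $\hat H$
is open; this is a special case of \cite{NS}.
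\item[(iv)] If $H$ acts faithfully on a lattice $L$, then $\hat H$ acts faithfully on $\hat L$.
This is the congruence subgroup property for virtually solvable subgroups of $\mathrm{GL}_r(\Z)$
\cite[Ch. 4]{Seg83}.
\end{enumerate}
\end{rem}

\begin{thm}
\label{thm:GPS}
{\rm (\cite{GPS})} The PF groups with a given profinite completion lie in finitely many isomorphism classes.
\end{thm}

\begin{thm}
\label{thm:Segal}
{\rm (\cite{Seg90})} There is an algorithm which, given a finite presentation of a PF group $H$ and
generators of subgroups $A_1,\dots,A_r,B_1,\dots,B_r$, decides whether some automorphism
of $H$ carries $A_j$ onto $B_j$ for all $j$.
\end{thm}

For a simplicial group $G$, let $N_iG=\bigcap_{j>0}\ker d_j\subset G_i$. This is the Moore complex,
with differential $d_0$, and its homology is $\pi_iG=\pi_{i+1}BG$. To \emph{attach an $i$-cell} to $G$
is to adjoin freely an element $a$ of $N_i$ whose boundary $d_0a$ is a prescribed cycle. A \emph{model} of $X$
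is a simplicial group $F$ with $BF\simeq X$ which is built from the trivial group by attaching finitely
many $0$-cells, then finitely many $1$-cells, and so on. Each $F_i$ is then free of finite rank.
By \cite{Kan}, a CW complex with one vertex and $c_i<\infty$ cells of dimension $i+1$ has a model with $c_i$
cells of dimension $i$. For a finite simplicial complex, a model is obtained effectively by normalizing the
generators of Kan's loop group.

Let $D^{i+1}$ have one $i$-cell $a$ with trivial boundary and one $(i+1)$-cell with boundary $a$.
Given $e=(e_0,\dots,e_m)$, the \emph{expansion} $F[e]$ is the free product of $F$ with $e_i$ copies of
$D^{i+1}$ for each $i$. It is again a model of $X$.

For a finitely generated group $H$, let $H(t)$ be the intersection of the subgroups of index at
most $t$. It has finite index and is functorial in $H$.

\begin{rem}
\label{rem:completion}
For a simplicial group $G$ and a $\pi_0G$-module $A$ there is a natural spectral sequence
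\begin{equation}
\label{eq:ss}
E_1^{i,q}=\HH^q(G_i;A)\Longrightarrow \HH^{i+q}(BG;A).
\end{equation}
Let $F$ be a model of $X$, and form $F/F(t)$ and $\hat F$ degreewise. Since free groups are good
in the sense of Serre, (\ref{eq:ss}) gives
\begin{equation}
\label{eq:finitecoeff}
\HH^*(X;A)=\varinjlim_t \HH^*(B(F/F(t));A)\qquad\mbox{for finite $A$.}
\end{equation}
The spaces $B(F/F(t))$ have finite homotopy groups, and their fundamental groups have limit
$\widehat{\pi_1X}$. So they represent the completion of Artin and Mazur \cite[Thm. 4.3]{AM}, and their homotopy limit
$B\hat F$ is $\hat X$. This description goes back to Quillen \cite{Qui}.
\end{rem}

Now fix a PF group $\pi$ and a small $\pi$-module $W$, and put
$$T_t=(\Z\oplus W\oplus \Hom(W,\Z))^{\otimes t}.$$
A \emph{group over $\pi$} is a finitely generated group with a surjection onto $\pi$.

\begin{dfn}
Let $H$ be a group over $\pi$.
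\begin{enumerate}
\item[(a)] An $H$-module $A$ has \emph{type $W$} if it is small and there are an integer $t$ and a
subgroup $H_0$ of finite index such that each composition factor of the $\Q H_0$-module $A\otimes\Q$
occurs in $T_t\otimes\Q$.
\item[(b)] The group $H$ has \emph{type $W$} if it is PF and each abelian section $N_1/N_2$, with $N_1$ and $N_2$
normal in $H$, is a module of type $W$.
\item[(c)] Let $\fa_t=\fa_t(H)\subset\Z H$ be the annihilator of $W_t(H)=\Z[H/H(t)]\otimes T_t$.
\end{enumerate}
\end{dfn}

Modules of type $W$ are closed under subquotients, extensions, $\otimes_\Z$ and $\Hom_\Z$. They include all small
modules on which $H$ acts through a finite quotient. The condition is unchanged by inflation along a surjection
over $\pi$. By Schreier's refinement theorem, $H$ has type $W$ once it has a finite series of normal
subgroups whose factors are finite or abelian of type $W$.

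The ideals $\fa_t$ decrease with $t$. A homomorphism $H\to H'$ over $\pi$ maps $\fa_t(H)$ into $\fa_t(H')$, because
$W_t(H')$ is a quotient of a sum of copies of $W_t(H)$.

\begin{lemma}
\label{lem:ideal}
A small $H$-module $A$ has type $W$ if and only if it is annihilated by a power of some $\fa_t$.
\end{lemma}

\begin{proof}
The module $\Z H/\fa_t$ embeds in a finite sum of copies of $W_t(H)$, so it has type $W$. If a power of $\fa_t$
annihilates $A$, then $A$ is a finite extension of quotients of $\Z H/\fa_t$, and hence has type $W$.

Conversely, suppose $A$ has type $W$. Since $A\otimes\Q$ is a quotient of $\mathrm{Ind}_{H_0}^H(A\otimes\Q)$, its
composition factors occur in $\Q[H/H_0]\otimes T_t$, and hence in $W_t(H)\otimes \Q$ for large $t$. So a power
of $\fa_t$ maps $A$ into its torsion subgroup. For large $t$ the group $H(t)$ acts trivially on this
subgroup, which is then annihilated by $\fa_t$.
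\end{proof}

\begin{dfn}
\label{dfn:V}
For a group $H$ over $\pi$, define normal subgroups
$$R_{t,0}=H(t)\cap\ker(H\to\pi),\qquad
R_{t,j+1}=\ker\bigl(R_{t,j}\to R_{t,j}^{\mathrm{ab}}/\fa_tR_{t,j}^{\mathrm{ab}}\bigr),$$
and put $V_t(H)=R_{t,t}$.
\end{dfn}

The subgroups $V_t(H)$ decrease with $t$ and are functorial for homomorphisms over $\pi$.

\begin{lemma}
\label{lem:cofinal}
Suppose $\pi$ has type $W$. Then $H/V_t(H)$ has type $W$. Every surjection over $\pi$ from $H$ onto a group $H'$ of
type $W$ is trivial on $V_t(H)$ for large $t$.
\end{lemma}

\begin{proof}
The group $H/R_{t,0}$ is an extension of $\pi$ by a finite kernel. If $H/R_{t,j}$ has type $W$, it is finitely
presented. Then $R_{t,j}/R_{t,j+1}$ is finitely generated over $\Z H/\fa_t$, so $H/R_{t,j+1}$ has type $W$.

For large $t$, the image of $R_{t,0}$ in $H'$ lies in a fixed solvable normal subgroup $S$ of finite index. By Lemma
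\ref{lem:ideal}, the derived series of $S$ has a finite $H$-stable refinement whose factors are
annihilated by $\fa_t(H)$ for all large $t$. The image of $R_{t,j}$ then lies in the $j$-th term of this
refinement. This proves the second statement.
\end{proof}

\section{Finite algebraic models}
\label{s:models}

In this section $n\ge2$ and $m=n+1$. Let $F$ be a model of a polycyclic space $X$, and let $\pi=\pi_1X$.
We call $(F,W)$ an \emph{adequate pair} if the group $\pi$ and the modules $\pi_iX$ for $2\le i\le n$ have type $W$.
For such a pair, define
$$G^t=F/V_t(F)\qquad\mbox{and}\qquad Z_t=BG^t,$$
where $V_t$ is applied in each degree. Thus $G^t$ is a simplicial PF group, and the $Z_t$ form a tower of
spaces under $X$ with $\pi_1Z_t=\pi$.

\begin{dfn}
\label{dfn:marked}
\begin{enumerate}
\item[(a)] For $1\le s\le t$ and $\emptyset\ne\sigma\subset\{0,\dots,m\}$, let $K_{s,\sigma}$ be the kernel of the
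surjection $G^t_m\to G^s_{|\sigma|-1}$ given by restriction to the face $\sigma$. Let $\Gamma_t(F,W)$ be the PF
group $G^t_m$ marked by the family $(K_{s,\sigma})$. An isomorphism of marked groups must match the
subgroups which have the same index $(s,\sigma)$.
\item[(b)] A sequence $t_0<t_1<\dots<t_n$ is \emph{convergent} for $(F,W)$ if the following holds for
$2\le i\le n$. The map $\pi_iX\to\pi_iZ_{t_0}$ is injective, and for $0\le k<n$ the groups $\pi_iX$ and
$\pi_iZ_{t_{k+1}}$ have the same image in $\pi_iZ_{t_k}$.
\end{enumerate}
\end{dfn}

\subsection{Outline of the proofs of Theorems \ref{thm:genus} and \ref{thm:decide}}
\label{ss:outline}

Both theorems rest on the following five propositions.

\begin{prop}
\label{prop:AR}
Let $H$ be a group of type $W$. Suppose $M$ is a finitely generated $\Z H$-module which is an essential
extension of a submodule $A$ of type $W$. Then $M$ has type $W$.
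\end{prop}

\begin{prop}
\label{prop:converge}
Let $(F,W)$ be an adequate pair.
\begin{enumerate}
\item[(i)] For $i\le n$ and large $t$, the map $\pi_iX\to\pi_iZ_t$ is injective. For each $s$ and all large $t$, the groups
$\pi_iX$ and $\pi_iZ_t$ have the same image in $\pi_iZ_s$. In particular, any two adequate pairs have a common
convergent sequence.
\item[(ii)] One has $\pi_i\widehat{G^t}=\widehat{\pi_iG^t}$ and $\pi_i\hat F=\widehat{\pi_iF}$ for all $i$.
\end{enumerate}
\end{prop}

\begin{prop}
\label{prop:recognize}
Suppose $t_0<\dots<t_n=t$ is convergent for two adequate pairs $(F,W)$ and $(F',W')$. If
$\Gamma_t(F,W)\cong\Gamma_t(F',W')$, then $P_nBF\simeq P_nBF'$.
\end{prop}

\begin{prop}
\label{prop:skeleta}
Let $F$ and $F'$ be models of polycyclic spaces, with $c_i$ and $c'_i$ cells of dimension $i$. Put
$$e_{-1}=e'_{-1}=0,\qquad e_i=c'_i+e'_{i-1},\qquad e'_i=c_i+e_{i-1}\qquad(0\le i\le m).$$
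If $f:F'\to F$ is a weak equivalence, there is a simplicial isomorphism $F'[e']\cong F[e]$ in degrees $\le m$ which
induces $\pi_0f$. If $f:\hat F'\to\hat F$ is a continuous weak equivalence, there is such an isomorphism, which is continuous, between the
completions of $F'[e']$ and $F[e]$.
\end{prop}

\begin{prop}
\label{prop:finite}
Fix an adequate pair $(F,W)$ and a convergent sequence $t_0<\dots<t_n=t$. Consider the adequate pairs
$(F',W')$ for which there are a continuous simplicial isomorphism $\hat F'\cong\hat F$ in degrees $\le m$ and an
isomorphism $\hat W'\cong\hat W$ equivariant with respect to it. The sequence is convergent for all these pairs, and
the marked groups $\Gamma_t(F',W')$ lie in finitely many isomorphism classes.
\end{prop}

We now deduce the theorems. For a PF group $\pi$, let $S$ be its largest solvable normal subgroup, and let $D(\pi)$
be the direct sum of the factors of the derived series of $S$. Then $\pi$ has type $W$ whenever $D(\pi)$ is a
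summand of $W$. The closure of $S$ is the largest solvable closed normal subgroup of $\hat\pi$. So by
Remark \ref{rem:PF}(iii), the $\hat\pi$-module $\widehat{D(\pi)}$ depends only on $\hat\pi$.

\medbreak
\noindent\textbf{Proof of Theorem \ref{thm:genus}.} Let $Y\in\mathcal{G}(X)$. By Theorem \ref{thm:GPS} there are
finitely many possibilities for $\pi_1Y$, so we may fix its isomorphism type.

\medbreak
\noindent\textit{Step $1$}: We have $\HH_*(\tilde Y)\cong\HH_*(\tilde X)$, and $Y$ has a model $F'$ whose numbers of
cells do not depend on $Y$.

\medbreak
\noindent\textit{Proof of Step $1$.} A simply connected space with finitely generated homology groups has a CW structure
of finite type whose numbers of cells depend only on these groups. The fibration $\tilde Y\to Y\to B\pi_1Y$ then gives a
CW structure on $Y$, up to homotopy, with one cell for each pair of cells of the fiber and the base. In particular, every
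polycyclic space has a model, and it is enough to prove the first statement.

By Proposition \ref{prop:converge}(ii), the map from $\tilde Y$ to the universal cover of $\hat Y$ completes each
homotopy group. The homotopy groups of its fiber are therefore $\Q$-vector spaces, so the map is an isomorphism on
homology with coefficients in $\Z/k$ for all $k\ge1$. The same holds for $X$. Hence $\tilde X$ and $\tilde Y$ have isomorphic
homology with all these coefficients. As their integral homology groups are finitely generated, these are isomorphic too.

\medbreak
\noindent\textit{Step $2$}: For each $n\ge2$ there are only finitely many possibilities for $P_nY$.

\medbreak
\noindent\textit{Proof of Step $2$.} Fix a model $F$ of $X$. Since $F'$ is cofibrant, the map $Y\to\hat Y\simeq\hat X$
is represented by a homomorphism $F'\to\hat F$. Let $f:\hat F'\to\hat F$ be its continuous extension. On the dense subgroup
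$\pi_iF'$, the map $\pi_if$ agrees with the isomorphism induced by $\hat Y\simeq\hat X$. This isomorphism is continuous by
Remark \ref{rem:PF}(iii). So $f$ is a weak equivalence.

Put $W=D(\pi_1X)\oplus\bigoplus_{i=2}^n\pi_iX$, and define $W'$ in the same way for $Y$. Then $f$ induces an equivariant
isomorphism $\hat W'\cong\hat W$. By Step 1, the expansion $F[e]$ in Proposition \ref{prop:skeleta} does not depend on $Y$.
Choose a convergent sequence for the adequate pair $(F[e],W)$. Proposition \ref{prop:finite} applies to all the pairs $(F'[e'],W')$, and
Step 2 follows from Proposition \ref{prop:recognize}.

\medbreak
\noindent\textit{Step $3$}: For large $n$, a space $Y\in\mathcal{G}(X)$ is determined by $P_nY$.

\medbreak
\noindent\textit{Proof of Step $3$.} In case (i), choose $n$ with $X\simeq P_nX$; then $Y\simeq P_nY$. In case (ii), let
$n\ge\dim X$. Proposition \ref{prop:skeleta}, with $m$ arbitrarily large, and (\ref{eq:finitecoeff}) show that $X$ and $Y$
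have the same cohomology with finite local coefficients. So $\HH^j(Y;A)=0$ for $j>n$ and $A$ finite. If $A$ is a lattice, then
$\HH^j(Y;A)$ is finitely generated, and its reduction modulo any prime $p$ embeds in $\HH^j(Y;A/p)$. The vanishing therefore
holds for all small $A$.

Suppose $Y'\in\mathcal{G}(X)$ and $P_nY\simeq P_nY'$. By obstruction theory, the map $Y\to P_nY'$ lifts to $Y\to Y'$. The lift is an
isomorphism on $\pi_1$ and on the homology of the universal covers in degrees $\le n$. In higher degrees this homology vanishes by
Step 1. So the lift is a homotopy equivalence. \qed

\medbreak
\noindent\textbf{Proof of Theorem \ref{thm:decide}.} Let $X$ and $X'$ be the given complexes, and choose $n\ge2$ at least
as large as their dimensions. Compute models $F$ and $F'$, and replace them by the expansions of Proposition \ref{prop:skeleta}.
This time we take
$$W=D(\pi_1X)\oplus\bigoplus_{i=2}^n\HH_i(\tilde X),$$
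and we define $W'$ likewise.

\medbreak
\noindent\textit{Step $1$}: One has $X\simeq X'$ if and only if $\Gamma_t(F,W)\cong\Gamma_t(F',W')$ for all $t$.

\medbreak
\noindent\textit{Proof of Step $1$.} We first check that $(F,W)$ is adequate. By the Serre spectral sequence of the path fibration,
$\HH_q(\Omega\tilde X;\Q)$ for $q\ge1$ has a $\pi_1X$-stable filtration whose factors are subquotients of the modules
$\HH_r(\tilde X;\Q)\otimes\HH_{q-r+1}(\Omega\tilde X;\Q)$ with $2\le r\le q+1$. By induction, $\HH_q(\Omega\tilde X)$ has type $W$ for
$q<n$. Since $\pi_iX\otimes\Q$ embeds in $\HH_{i-1}(\Omega\tilde X;\Q)$, the module $\pi_iX$ has type $W$ for $2\le i\le n$.

A homotopy equivalence gives a weak equivalence $F'\to F$ and a compatible isomorphism $W'\cong W$. The isomorphism of
Proposition \ref{prop:skeleta} then respects all the $V_s$, and so it identifies the marked groups. Conversely, if the marked groups
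are isomorphic for all $t$, then $P_nX\simeq P_nX'$ by Propositions \ref{prop:converge}(i) and \ref{prop:recognize}. As both complexes have
dimension $\le n$, the last paragraph of the previous proof gives $X\simeq X'$.

\medbreak
\noindent\textit{Step $2$}: The marked group $\Gamma_t(F,W)$ can be computed.

\medbreak
\noindent\textit{Proof of Step $2$.} In a PF group given by a finite presentation, the algorithms of \cite{BCRS} test membership in subgroups and find
presentations of subgroups, normal closures, kernels and the largest solvable normal subgroup. This yields $D(\pi)$, where $\pi=\pi_1X$.
By \cite{BCM}, one can test membership in, and find presentations of, finitely generated submodules of finitely presented
$\Z\pi$-modules. Applied to the chain complex of $\tilde X$, this yields a finite presentation of $\HH_i(\tilde X)$ over $\Z\pi$.
Now enumerate the small $\pi$-modules, given by integer matrices, and search for mutually inverse homomorphisms between one of them and
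$\HH_i(\tilde X)$. The search ends because $X$ is polycyclic. Thus we know $W$ explicitly.

Let $H=F_i$. We find $H/H(t)$ by listing the actions of $H$ on sets with at most $t$ elements. We then know $W_t(H)$, and we have a
presentation of $H/R_{t,0}\subset\pi\times H/H(t)$. By taking longer and longer words until their span stabilizes, we find
$h_1=1,h_2,\dots,h_b\in H$ which span the ring $E=\Z H/\fa_t\subset\mathrm{End}(W_t(H))$ additively.

Suppose we have found normal generators $r_1,\dots,r_a$ of $R_{t,j}$, and put $r_{kl}=h_kr_lh_k^{-1}$. Impose the following relations on $H$:
\begin{enumerate}
\item[(a)] The $r_{kl}$ commute with each other.
\item[(b)] $\prod_k r_{kl}^{\lambda_k}=1$ for all $l$, as $\sum\lambda_kh_k=0$ runs over a finite generating set of the linear relations in $E$.
\item[(c)] $xr_{kl}x^{-1}=\prod_{k'}r_{k'l}^{\mu_{k'}}$ for all $k,l$ and each free generator or inverse generator $x$, where
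$xh_k=\sum\mu_{k'}h_{k'}$ is a chosen expression in $E$.
\end{enumerate}
These relations hold modulo $R_{t,j+1}$. In the group they define, the $r_{kl}$ generate an abelian normal subgroup. It is the image of
$R_{t,j}$, and it is a quotient of the $H$-module $E^a$. So the relations present $H/R_{t,j+1}$. By induction we obtain the groups
$G^s_i$, and hence the kernels $K_{s,\sigma}$.

\medbreak
\noindent\textit{Step $3$}: The algorithm.

\medbreak
Two marked groups $(\Gamma;K_j)$ and $(\Gamma';K'_j)$ are isomorphic if and only if some automorphism of $\Gamma\times\Gamma'$ carries
$\Gamma\times1$ onto $1\times\Gamma'$ and each $K_j\times1$ onto $1\times K'_j$. This is decidable by Theorem \ref{thm:Segal}.
Run two searches in parallel. The first looks for a $t$ with $\Gamma_t(F,W)\not\cong\Gamma_t(F',W')$. The second enumerates simplicial maps and
homotopies on subdivisions, and looks for a homotopy equivalence together with a homotopy inverse and the two homotopies. By Step 1 and simplicial
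approximation, exactly one of the searches ends. \qed

\subsection{Proof of Proposition \ref{prop:AR}}

Finiteness theorems for essential extensions over polycyclic group rings are due to Jategaonkar \cite{Jat}, Roseblade \cite{Ros} and Donkin
\cite{Don}. We need control of the composition factors, so we give a proof. The combination of the Artin--Rees Lemma with a filtration by
annihilators is as in Bleher and Chinburg \cite[\S3.4]{BC}.

Let $\bar H$ be a quotient of $H$ through which $H$ acts on $M$. We use induction on the Hirsch length of $\bar H$.

Suppose first that $\bar H$ has an abelian normal subgroup $N$ of finite index. Let $\mathfrak{c}\subset\Z N$ be the annihilator of $A$. By the
Artin--Rees Lemma, $\mathfrak{c}^jM\cap A=0$ for large $j$. Since $\mathfrak{c}^jM$ is an $H$-submodule, it is zero. So as an $N$-module, $M$ is a finite
extension of quotients of $\Z N/\mathfrak{c}$. The latter embeds in a finite sum of copies of $A$. Hence $M$ has type $W$.

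Suppose now that $\bar H$ is not virtually abelian. By the Lie--Kolchin theorem, $\bar H$ has a normal subgroup of finite index which acts trivially
on the torsion of $A$ and whose commutator subgroup acts unipotently on $A\otimes\Q$. This commutator subgroup is infinite, because a finitely generated
finite-by-abelian group is virtually abelian. So it contains an infinite abelian subgroup $N$ which is normal in $\bar H$. Let $I$ be the augmentation
ideal of $\Z N$. A power of $I$ annihilates $A$.

The Rees ring $\bigoplus_jI^j\Z\bar H$ is generated by the commutative Noetherian ring $\bigoplus_jI^j$ and by $\bar H$. It is Noetherian by
Remark \ref{rem:PF}(ii). Hence the submodule $\bigoplus_j(I^jM\cap A)$ of $\bigoplus_jI^jM$ is finitely generated. It follows that
$I^jM\cap A=0$ for large $j$, and so $I^jM=0$.

Put $M_i=\{x\in M\mid I^ix=0\}$. Then $M_1$ is a finitely generated essential extension of $A\cap M_1$, and $H$ acts on it through $\bar H/N$.
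By induction, $M_1$ has type $W$. For $i\ge 1$, sending $x$ to the map $\nu\mapsto(\nu-1)x$ gives an $H$-equivariant injection
$$M_{i+1}/M_i\longrightarrow\Hom(N,M_i/M_{i-1}).$$
Since $N$ has type $W$, so does every $M_i$. This proves the proposition. \qed

\begin{cor}
\label{cor:efface}
Let $H$ be a group of type $W$, and let $A$ be a module of type $W$.
\begin{enumerate}
\item[(i)] Suppose $H$ acts on $A$ through a quotient $\bar H$, and $q\ge1$. Each class in $\HH^q(\bar H;A)$ vanishes in $\HH^q(\bar H;A')$ for some
$\bar H$-module $A'\supset A$ of type $W$.
\item[(ii)] If $q\ge2$, each class in $\HH^q(H;A)$ vanishes on some extension $H'\to H$ whose kernel is abelian of type $W$.
\item[(iii)] The group $H$ acts faithfully on some lattice of type $W$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The class vanishes in the injective hull of $A$ over $\Z\bar H$. By Remark \ref{rem:PF}(i), $\HH^q(\bar H;-)$ commutes with filtered colimits.
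So the class vanishes in a finitely generated essential extension of $A$.

(ii) By repeated use of (i), the class is the image under connecting homomorphisms of a class in $\HH^2(H;A'')$, with $A''$ of type $W$. The latter
vanishes on the extension it defines.

(iii) We show, by induction on the Hirsch length, that each quotient $\bar H$ acts with finite kernel on a lattice of type $W$. If $\bar H$ is infinite,
let $N$ be an infinite free abelian normal subgroup. By (i), the class of $\bar H$ in $\HH^2(\bar H/N;N)$ vanishes in some $N'\supset N$ of type $W$. So the
inclusion $N\to N'$ extends to a derivation $\delta:\bar H\to N'$. Let $\bar H$ act on $N'\oplus\Z$ by $h(x,a)=(hx+a\delta(h),a)$. Then $N$ acts faithfully on
this module modulo torsion, and we add a lattice obtained by induction for $\bar H/N$. Finally, for $\bar H=H$, adding $\Z[H/H(t)]$ for large $t$ removes the
finite kernel.
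\end{proof}

\subsection{Proof of Proposition \ref{prop:converge}}

We regard the maps $X\to Z_t$ as inclusions.

\medbreak
\noindent\textit{Claim $1$}: If $A$ is a $\pi$-module of type $W$, then $\varinjlim_t\HH^*(Z_t,X;A)=0$.

\medbreak
\noindent\textit{Proof of Claim $1$.} By (\ref{eq:ss}), it suffices to show that $\varinjlim_t\HH^q(G^t_i;A)\to\HH^q(F_i;A)$ is bijective for all $i$ and $q$.
This is clear for $q=0$. For $q=1$, inflation is injective. A derivation $F_i\to A$ gives a homomorphism $F_i\to A\rtimes\pi$ whose image has type $W$. By
Lemma \ref{lem:cofinal} it factors through some $G^t_i$, which proves surjectivity.

For $q\ge2$ the target is zero. Given a class in $\HH^q(G^s_i;A)$, choose an extension $H'\to G^s_i$ as in Corollary \ref{cor:efface}(ii). Since $F_i$ is free,
$F_i\to G^s_i$ lifts to $H'$. The image of the lift is an extension of $G^s_i$ by a submodule of the kernel of $H'\to G^s_i$, so it has type $W$. Hence the lift factors through
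some $G^t_i$, and the class vanishes there.

\medbreak
\noindent\textit{Claim $2$}: Let $g:X\to P$ be an isomorphism on $\pi_1$. Suppose $\pi_iP$ has type $W$ for $2\le i\le n$ and vanishes for $i>n$. Then $g$ extends
over some $Z_t$, and any two extensions become homotopic relative to $X$ after $t$ is increased.

\medbreak
\noindent\textit{Proof of Claim $2$.} Since $\pi_1X=\pi_1Z_t$, the composite $X\to P\to B\pi$ extends over $Z_t$, uniquely up to homotopy relative to $X$. We now
go up the finite Postnikov tower of $P$. The successive obstructions to existence lie in $\HH^{i+1}(Z_t,X;\pi_iP)$, and those to uniqueness lie in
$\HH^i(Z_t,X;\pi_iP)$. By Claim 1, each of them in turn vanishes when $t$ is increased.

\medbreak
Taking $P=P_nX$ in Claim 2 gives a map $\rho:Z_t\to P_nX$ under $X$. This proves the injectivity in (i). Next, for $i\ge2$ the group $\pi_iZ_s=\pi_{i-1}G^s$ is a
quotient of two normal subgroups of $G^s_{i-1}$, and conjugation induces the usual action of $\pi$ on it. So it has type $W$, and Claim 2 applies to $P=P_nZ_s$.
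For large $t$, the natural map $Z_t\to P_nZ_s$ is therefore homotopic to the composite of $\rho$ with $P_nX\to P_nZ_s$. This proves (i).

By Remark \ref{rem:PF}(iii), completion commutes with the kernels, images and quotients which define $\pi_iG^t$. This gives the first formula in (ii). Since
$V_t(F_i)\subset F_i(t)$, we have $\hat F=\varprojlim_t\widehat{G^t}$. Inverse limits of profinite groups are exact, so
$\pi_i\hat F=\varprojlim_t\widehat{\pi_iG^t}$. By (i), this is $\widehat{\pi_iF}$ for $i<n$. For every $n$, the module $D(\pi)\oplus\bigoplus_{i=2}^n\pi_iX$ makes $F$
an adequate pair. Hence the second formula holds for all $i$. \qed

\subsection{Proof of Proposition \ref{prop:recognize}}

Put $Q_k=P_nZ_{t_k}$ and $P=P_nX$, and use primes for the corresponding spaces attached to $(F',W')$.

\medbreak
\noindent\textit{Claim $1$}: The marked group $\Gamma_t(F,W)$ determines the tower $Q_n\to\dots\to Q_0$ up to equivalence.

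\medbreak
\noindent\textit{Proof of Claim $1$.} The space $Z_s$ is the realization of the simplicial space $[i]\mapsto BG^s_i$. The poset of non-empty subsets of
$\{0,\dots,m\}$ is cofinal in the truncated simplex category $\Delta_{\le m}$ \cite[Lemma 1.2.4.17]{Lur}. So the $m$-th stage of the skeletal filtration of this realization is
$$\mathop{\mathrm{hocolim}}_{\sigma}\,BG^s_{|\sigma|-1}=\mathop{\mathrm{hocolim}}_{\sigma}\,B(G^t_m/K_{s,\sigma}).$$
Its inclusion in $Z_s$ is $m$-connected, and hence is an equivalence on $P_n$. All maps in these diagrams, as $s$ and $\sigma$ vary, are induced by the natural maps between quotients of
$G^t_m$. This proves Claim 1.

\medbreak
\noindent\textit{Claim $2$}: The map $P\to Q_{n-1}$ has a left homotopy inverse.

\medbreak
\noindent\textit{Proof of Claim $2$.} The map $P\to Q_k$ is bijective on $\pi_1$ and injective on all homotopy groups. Its Moore--Postnikov tower therefore consists of
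factorizations $P\to Q_k^{(j)}\to Q_k$, natural in $k$, in which $\pi_iQ_k^{(j)}$ is $\pi_iP$ for $i\le j$ and $\pi_iQ_k$ for $i>j$. Thus $Q_k^{(1)}=Q_k$ and $Q_k^{(n)}=P$.

Fix $j\ge1$, and put $C_k=\pi_{j+1}Q_k/\pi_{j+1}P$. The fiber of $Q_k^{(j+1)}\to Q_k^{(j)}$ is $K(C_k,j)$, and the pair $(Q_{k+1}^{(j)},P)$ is $j$-connected. So the only
obstruction to lifting $Q_{k+1}^{(j)}\to Q_k^{(j)}$ to $Q_k^{(j+1)}$ relative to $P$ lies in
$$\HH^{j+1}(Q_{k+1}^{(j)},P;C_k)=\Hom_\pi(C_{k+1},C_k),$$
and it is the natural map $C_{k+1}\to C_k$. This map is zero because the sequence is convergent. Composing the lifts gives a map
$Q_{n-1}^{(1)}\to Q_{n-2}^{(2)}\to\dots\to Q_0^{(n)}=P$ under $P$, as required.

\medbreak
By Claim 1 we may identify the towers $(Q_k)$ and $(Q'_k)$. Then both $\pi_iP$ and $\pi_iP'$ map isomorphically onto the image of $\pi_iQ_n$ in $\pi_iQ_{n-1}$. Hence the
composite of $P'\to Q_{n-1}$ with the map of Claim 2 is a homotopy equivalence. \qed

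\subsection{Proof of Proposition \ref{prop:skeleta}}

This is a form of Whitehead's argument with elementary expansions \cite{Whi}, in which we keep count of the cells.

Suppose by induction that we have expansions $E$ and $E'$ of $F$ and $F'$, weak equivalences $p:E\to F$ and $p':E'\to F$ extending the identity and $f$, and an identification of the
$(i-1)$-skeleta of $E$ and $E'$ with one simplicial group $S$, on which $p$ and $p'$ agree. For $i=0$ we take $E=F$, $E'=F'$ and $S=1$. Let $S^+$ be obtained from $S$ by attaching the $i$-cells of both
$E$ and $E'$. Together, $p$ and $p'$ define a map $p^+:S^+\to F$.

Let $a$ be an $i$-cell of $E'$. If $i>0$, the cycle $d_0a$ lies in $S$, and $p(d_0a)=d_0p'(a)$ is a boundary. As $\pi_{i-1}p$ is injective, there is an $x_a\in N_iE$ with $d_0x_a=d_0a$.
If $i=0$, take $x_a=1$. As $\pi_ip$ is surjective, we can multiply $x_a$ by a cycle so that
$$p'(a)\,p(x_a)^{-1}=d_0y_a\qquad\mbox{for some }y_a\in N_{i+1}F.$$
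Now $S^+$ is obtained from the $i$-skeleton of $E$ by attaching the elements $ax_a^{-1}$ as cells with trivial boundary. So $S^+$ is the $i$-skeleton of the expansion of $E$ by one copy
of $D^{i+1}$ for each $a$. Sending the new $(i+1)$-cells to the $y_a$ extends $p$ to this expansion. The extension is a weak equivalence, and it restricts to $p^+$ on $S^+$.

The same argument applies with $E$ and $E'$ exchanged, and this completes the inductive step. At this stage $E'$ has $c'_i+e'_{i-1}$ cells of dimension $i$, and $E$ has $c_i+e_{i-1}$.
So the numbers of copies of $D^{i+1}$ used are $e_i$ and $e'_i$. After the step $i=m$, we have an isomorphism in degrees $\le m$ which is compatible with $p$ and $p'$.

Completion commutes with attaching cells, since it is a left adjoint. By Proposition \ref{prop:converge}(ii), it takes expansions to weak equivalences. The same proof
therefore applies in the category of simplicial profinite groups. \qed

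\subsection{Proof of Proposition \ref{prop:finite}}

We first show that the construction of Definition \ref{dfn:V} is visible in the completion.

\begin{lemma}
\label{lem:closure}
Let $H$ be a group over $\pi$. The closure of $\fa_t(H)$ in $\hat\Z[[\hat H]]$ and the closure of $V_t(H)$ in $\hat H$ depend only on the map $\hat H\to\hat\pi$ and the
$\hat\pi$-module $\hat W$.
\end{lemma}

\begin{proof}
The closure of $H(t)$ is the intersection of the open subgroups of index at most $t$. So the $\hat H$-module $\widehat{W_t(H)}$ and the closure of $R_{t,0}$ depend only on the stated data. The quotient of
$\hat\Z[[\hat H]]$ by the closure $\bar\fa_t$ is $(\Z H/\fa_t)\otimes\hat\Z$, which embeds in $\mathrm{End}(W_t(H))\otimes\hat\Z$. Hence $\bar\fa_t$ is the annihilator of $\widehat{W_t(H)}$.

If $R_{t,j}$ has image $U$ in a finite quotient of $H$, then $R_{t,j+1}$ has image $\ker(U\to U^{\mathrm{ab}}/\bar\fa_tU^{\mathrm{ab}})$. The lemma follows by induction on $j$.
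\end{proof}

Let $(F',W')$ be as in the proposition. By Lemma \ref{lem:closure}, the given isomorphism induces compatible isomorphisms $\widehat{G'^s}\cong\widehat{G^s}$ in degrees $\le m$ for all $s$.
The conditions of Definition \ref{dfn:marked}(b) concern kernels and images of maps of finitely generated abelian groups, so they can be checked after completion. By
Proposition \ref{prop:converge}(ii), they hold for $(F',W')$.

It remains to count the marked groups. We do this by building the marking into a larger PF group. Write $\Gamma_t(F,W)=(\Gamma;K_1,\dots,K_r)$ and $H_j=\Gamma/K_j$. Each $H_j$ is a
group over $\pi$ of type $W$. For $u\ge1$, put
$$L_j=\bigl(\Z H_j/\fa_u(H_j)^u\bigr)/\mathrm{torsion}.$$
This is a lattice, since $\Z H_j$ is Noetherian and $\Z H_j/\fa_u$ is small. By Corollary \ref{cor:efface}(iii) and Lemma \ref{lem:ideal}, we can fix $u$ so large that $H_j$ acts faithfully on
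$L_j$ for all $j$.

Define $\Gamma'$, $K'_j$, $H'_j$ and $L'_j$ from $(F',W')$, using the same $u$. We have compatible isomorphisms $\hat\Gamma'\cong\hat\Gamma$ and $\hat H'_j\cong\hat H_j$. By Lemma \ref{lem:closure},
they induce equivariant isomorphisms $\hat L'_j\cong\hat L_j$. By Remark \ref{rem:PF}(iv), $\hat H_j$ acts faithfully on $\hat L_j$. Since $H'_j$ embeds in $\hat H'_j$, it acts faithfully on $L'_j$.

Let $\Phi=\{\pm1\}^r$, with standard generators $\phi_1,\dots,\phi_r$. Let $\phi_j$ act as $-1$ on $L'_j$ and trivially on the other $L'_k$. Define
$$\Delta'=\Bigl(\bigoplus_jL'_j\Bigr)\rtimes(\Gamma'\times\Phi)\qquad\mbox{and}\qquad\Delta'_+=\Bigl(\bigoplus_jL'_j\Bigr)\rtimes\Gamma'.$$
As $(F',W')$ varies, the PF groups $\Delta'$ all have the same profinite completion. By Theorem \ref{thm:GPS}, they lie in finitely many isomorphism classes. Each has finitely many subgroups of index
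$2^r$ and finitely many conjugacy classes of finite subgroups. So the tuples $(\Delta',\Delta'_+,\phi_1,\dots,\phi_r)$ also lie in finitely many isomorphism classes.

Such a tuple determines the marked group. Indeed, as the $L'_j$ are torsion-free, $\Gamma'$ is the centralizer of $\Phi$ in $\Delta'_+$. Moreover $[\Delta',\phi_j]=2L'_j$, and $K'_j$ is the centralizer of this
subgroup in $\Gamma'$. This proves Proposition \ref{prop:finite}, and it completes the proofs of Theorems \ref{thm:genus} and \ref{thm:decide}. \qed

\section{An example}
\label{s:ex}

We end with a family of complexes which have fundamental group $\Z$ and no nilpotent finite cover. Let $u$ be an algebraic unit of degree $r$ which is not conjugate to $u^{-1}$. In particular, $u$ is not a
root of unity. Put $O=\Z[u]$, and fix $q\ge2$. For an invertible ideal $\mathfrak{b}$ of $O$, identify $\mathfrak{b}$ with the $q$-th homology group of a wedge of $r$ spheres of dimension $q$. Let $X_{\mathfrak b}$ be
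the mapping torus of a self-map of this wedge which induces multiplication by $u$.

The universal cover of $X_{\mathfrak b}$ is equivalent to the wedge, so $X_{\mathfrak b}$ is a finite polycyclic complex. A generator of $\pi_1X_{\mathfrak b}=\Z$ acts on $\pi_qX_{\mathfrak b}=\mathfrak{b}$ as $u$.
An equivalence $X_{\mathfrak b}\simeq X_{\mathfrak c}$ cannot invert this generator, by our assumption on $u$. So it gives an isomorphism $\mathfrak{b}\cong\mathfrak{c}$ of $O$-modules. The converse holds because maps
between wedges of $q$-spheres are determined up to homotopy by their effect on $\HH_q$.

On the other hand, there is an $O$-linear isomorphism $g:\hat{\mathfrak b}\to\hat O=\pi_q\hat X_O$. Map the circle of $X_{\mathfrak b}$ to the circle of $X_O$, and map the $q$-spheres to $\hat X_O$ according to $g$.
Since $g$ commutes with $u$, this extends over the $(q+1)$-cells. The resulting map $X_{\mathfrak b}\to\hat X_O$ completes $\pi_1$. On universal covers it is an isomorphism in homology modulo every prime, so it also
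completes the higher homotopy groups. By Proposition \ref{prop:converge}(ii), it extends to an equivalence $\hat X_{\mathfrak b}\simeq\hat X_O$.

Thus $\mathfrak{b}\mapsto X_{\mathfrak b}$ embeds $\mathrm{Pic}(O)$ in $\mathcal{G}(X_O)$. For these complexes, Theorem \ref{thm:genus} contains the finiteness of the class number of $O$, and Theorem
\ref{thm:decide} contains the solvability of the principal ideal problem for invertible ideals of $O$.

\end{document}
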